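\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\geqs}{\geqslant}
\newcommand{\leqs}{\leqslant}
\newcommand{\vp}{\varphi}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\tC}{\tilde C}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\volume}{vol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\hocolim}{hocolim}
\numberwithin{equation}{section}

\begin{document}
\title{The infimum of higher-power energy in a homotopy class}
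\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Higher-power energy, homotopy class, energy gap, $r$-dilation, homotopy with defects, symmetric square, functional cup product, Steenrod square, Hopf invariant.}
\subjclass[2020]{58E20, 53C23, 53C43, 55S15}

\begin{abstract}
For $r\geqs3$, and maps from a closed Riemannian manifold to a simply connected closed one, the infimum of the $r$-th higher-power energy over a homotopy class is shown to depend only on the action on cohomology in degrees $r$ to $2r$, and on a quadratic invariant in degrees $2r-1$ and $2r$. The infimum is zero precisely when both are trivial. This is the higher-power counterpart of White's theorem on the infimum of energy. In particular the infimum is a homological invariant when the domain has dimension at most $2r-2$. The classes of positive infimum in the homotopy groups of spheres are then listed.
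\end{abstract}

\maketitle

\section{Introduction}

Eells and Sampson \cite{ES} observed that an essential map of spheres may be homotopic to maps of arbitrarily small energy. The general explanation was found by White \cite{Wh}: the infimum of $\int\abs{d\vp}^p$ over a homotopy class depends only on the homotopy class of $\vp$ on the $[p]$-skeleton of the domain, and vanishes precisely when that restriction is null-homotopic. Thus one knows, before looking for minimisers, which topological features the functional is able to detect.

Ramachandran and Wood \cite{RW} have set up the variational theory of another family of functionals suggested in \cite{ES}, the \textsl{higher-power energies} of a map $\vp\colon M\to N$:
$$
\E_r(\vp)=\frac12\int_M\lVert d\vp\wedge\cdots\wedge d\vp\rVert^2\volume(g)\qquad(r\text{ factors}).
$$
These measure the distortion of $r$-dimensional volume; $\E_1$ is the usual energy and $\E_2$ is the Skyrme term. Individual minimisers have been identified \cite{RW,SS}, and scaling shows that the infimum is zero on spheres of dimension greater than $2r$ (see \cite{Sl} for $r=2$). But White's theorem does not say what $\E_r$ detects, because $\E_r$ gives no control of $d\vp$. Our purpose is to answer this question for all $r\geqs3$, all closed $M$, and all closed simply connected $N$.

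The answer, stated in \S\ref{sec:equiv}, is that most of the homotopy type of $\vp$ on the $2r$-skeleton is invisible to $\E_r$. What remains is the action of $\vp$ on cohomology in degrees $r,\dots,2r$, together with an invariant that collects the functional cup products and Steenrod squares with values in degrees $2r-1$ and $2r$. We call two maps \textsl{$r$-equivalent} if these data agree (Definition \ref{defn:equiv}). Then $r$-equivalent maps have the same infimum, and the infimum is zero precisely for maps $r$-equivalent to a constant; moreover the non-zero infima are bounded away from zero (Theorem \ref{thm:main}). When $\dim M\leqs2r-2$ only cohomology survives (Corollary \ref{cor:homol}). We do not treat $r=2$, and make no claim that the infimum is attained.

The closest earlier work concerns the \textsl{$r$-dilation}, the supremum of $\abs{\Lambda^rd\vp}$, for maps $S^m\to S^n$. Gromov \cite[\S3.6]{Gr} bounded the Hopf invariant in terms of it; for an integral estimate of the same kind see \cite{Ri}. Guth \cite{Gu} proved that when $n<m\leqs2r-2$ every class contains maps of arbitrarily small $r$-dilation, whereas when $m\geqs2r-1$ a class detected by a Steenrod square does not. His first theorem implies the vanishing statement of Corollary \ref{cor:homol} for maps between spheres. His second gives no lower bound for the integral $\E_r$, and neither addresses the value of a positive infimum.

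In \S\ref{sec:defects} we introduce homotopies of bounded $r$-dilation that may have defects in codimension three, and show that they preserve the infimum (Proposition \ref{prop:defects}). Their homotopy groups admit infinite sums, with the result that self-similar classes vanish (Lemma \ref{lem:sum}). The underlying count, that a ball has room for more small balls than a cube of lower dimension has small subcubes, comes from the constructions of Kaufman \cite{K} and Wenger and Young \cite{WY}; see also \cite{GHP}. In \S\ref{sec:local} we show that all obstructions to converting an $r$-equivalence into a homotopy with defects are self-similar.

The lower bound is proved in \S\ref{sec:lower}. A map of small energy cannot link the preimages of two cells placed independently at random, and these linking numbers determine the quadratic invariant. The use of pairs of disjoint cells goes back to van Kampen \cite{vK}, and Lemma \ref{lem:far} is a combinatorial relative of the splitting of cycles in \cite{Gu}. Finally, in \S\ref{sec:spheres} we work out the case of spheres (Theorem \ref{thm:spheres}).

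Throughout, $r\geqs3$, and $M,N$ are closed connected Riemannian manifolds with $\dim M=m$. Superscripts on a cell complex denote skeleta. A map is \textsl{$k$-connected} if it is bijective on homotopy groups below degree $k$ and surjective in degree $k$.

\section{Higher-power energy and $r$-equivalence}\label{sec:equiv}

Let $e_r(\vp)$ denote the infimum of $\E_r$ over smooth maps homotopic to $\vp$; by smoothing, Lipschitz maps give the same number. Write $\abs{\Lambda^bd\vp}$ for the product of the $b$ largest singular values of $d\vp$, and $\Dil_r\vp$ for the essential supremum of $\abs{\Lambda^rd\vp}$. The integrand of $\E_r$ is comparable to $\abs{\Lambda^rd\vp}^2$, and:
\begin{equation}\label{eq:power}
\abs{\Lambda^bd\vp}\leqs\abs{\Lambda^rd\vp}^{b/r},\qquad b\geqs r.
\end{equation}

For a pointed CW complex $X$ let $\Z[X]$ be the free abelian topological group on $X$, with the base point as zero. By the Dold--Thom theorem \cite{DT}, homotopy classes of maps from a complex $K$ to $\Z[X]$ correspond to chain homotopy classes $C(K)\to\tC(X)$. Let $QX=(X\wedge X)/\Sigma_2$ be the reduced symmetric square, and $\Delta\colon X\to QX$ the diagonal. There is a bilinear product $\Z[X]\times\Z[X]\to\Z[QX]$, and hence a quadratic map:
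\begin{equation}\label{eq:h}
h\colon\Z[X]\to\Z[QX];\quad h(z)=\tfrac12(z^2-\Delta z).
\end{equation}
Thus $h(x_1+\cdots+x_k)=\sum_{i<j}x_ix_j$, and $h$ vanishes on $X$. If $F\colon K\times I\to\Z[X]$ is a homotopy between two maps into $X$ then $h\circ F$ vanishes on $K\times\partial I$, and so defines a chain homotopy class:
$$
\xi(F)\colon C_{*-1}(K)\to\tC_*(QX).
$$
This is additive under concatenation of homotopies.

\begin{defn}\label{defn:equiv}
Triangulate $M$ and $N$, and put $K=M^{2r}$ and $\bar N=N/N^{r-1}$. Maps $\vp,\psi\colon M\to N$ are \textsl{$r$-equivalent} if the induced maps $K\to\bar N$ are joined by a homotopy $F$ in $\Z[\bar N]$ such that:
$$
\xi(F)^*\colon H^j(Q\bar N;G)\to H^{j-1}(K;G)
$$
is zero for all $j\geqs2r$ and all abelian groups $G$. A map is \textsl{$r$-trivial} if it is $r$-equivalent to a constant.
\end{defn}

\begin{rems}\label{rems:equiv}\leavevmode
\begin{itemize}[leftmargin=1.6em]
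\item[1)]
A homotopy $F$ exists if and only if $\vp^*=\psi^*$ on $H^j(N;G)$ for $r\leqs j\leqs2r$ and all $G$. Indeed $\Z[\bar N]$ is a product of Eilenberg--Mac Lane spaces of degree at least $r$, and in the stated range $H^j(\bar N;G)\to H^j(N;G)$ is onto and $H^j(M;G)\to H^j(K;G)$ is injective.
\item[2)]
The condition on $\xi(F)$ involves only $H^{2r-1}(K;G)$ and $H^{2r}(K;G)$.
\item[3)]
The definition makes sense for any CW complex $N$, and is preserved by composition with cellular maps on either side. It is therefore independent of the cell structures.
\end{itemize}
\end{rems}

\begin{thm}\label{thm:main}
Suppose $r\geqs3$ and $N$ is simply connected.
\begin{itemize}[leftmargin=1.8em]
\item[\rm i)] If $\vp,\psi\colon M\to N$ are $r$-equivalent then $e_r(\vp)=e_r(\psi)$.
\item[\rm ii)] There exists $\epsilon>0$, depending only on $M$, $N$ and $r$, such that every smooth map with $\E_r(\vp)<\epsilon$ is $r$-trivial.
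\end{itemize}
Thus $e_r(\vp)=0$ if $\vp$ is $r$-trivial, and $e_r(\vp)\geqs\epsilon$ otherwise.
\end{thm}

Part (i) is proved in \S\S\ref{sec:defects}--\ref{sec:local}, and part (ii), which does not use simple connectivity, in \S\ref{sec:lower}. From Remarks \ref{rems:equiv} we obtain:

\begin{cor}\label{cor:homol}
If $m\leqs2r-2$ and $N$ is simply connected then $e_r(\vp)$ depends only on the homomorphisms $\vp^*\colon H^j(N;G)\to H^j(M;G)$ with $j\geqs r$, and vanishes precisely when they all do.
\end{cor}

\begin{eg}
Suppose $r\leqs m\leqs2r-2$. On $\pi_m(N)$ the infimum is a function of the Hurewicz image alone. For maps $M\to S^n$ with $n\geqs r$ it is a function of the pulled-back generator in $H^n(M;\Z)$. In both cases it is positive whenever that class is non-zero, even if the class has finite order.
\end{eg}

\section{Homotopies with defects}\label{sec:defects}

We will use the following form of the chain rule. If $\Phi$ is locally Lipschitz on an open subset of a simplex and $\gamma$ is a Lipschitz map into that subset, then almost everywhere:
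\begin{equation}\label{eq:chain}
\abs{\Lambda^rd(\Phi\circ\gamma)}\leqs\Dil_r\Phi\cdot\abs{\Lambda^rd\gamma}.
\end{equation}
To see this, shrink $\gamma$ slightly towards the barycentre. The ordinary chain rule applies to almost every small translate of the result, and minors are weakly continuous.

\begin{defn}\label{defn:defects}
Let $Y$ be a compact manifold or polyhedron. A \textsl{$\mu$-simplex with defects} in $Y$ consists of a closed set $\Sigma\subset\Delta^\mu$ and a locally Lipschitz map $\Phi\colon\Delta^\mu\setminus\Sigma\to Y$, such that:
\begin{itemize}[leftmargin=1.8em]
\item[a)] $\Dil_r\Phi<\infty$;
\item[b)] $\Sigma$ meets each $k$-face in a set covered by countably many Lipschitz images of $\R^{k-3}$, and misses the face if $k<3$.
\end{itemize}
These form a simplicial set $\hat Y$, and those with $\Dil_r\Phi=0$ form a subcomplex $\hat Y_0$.
\end{defn}

Both are Kan complexes, since a horn may be filled by projecting the simplex onto it along parallel lines. Both are functorial for Lipschitz maps. Elements of $\pi_\mu(\hat Y)$ are represented by maps with defects from a $\mu$-ball, constant on the boundary, and are added by placing balls side by side.

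\begin{lem}\label{lem:contr}
If $Y$ is simply connected then $\hat Y_0$ is contractible.
\end{lem}

\begin{proof}
Consider a map $\partial\Delta^{\mu+1}\to\hat Y_0$. If $\mu\geqs2$, extend it to be constant along rays from the barycentre. The $r$-dilation remains zero, and the new defect, the cone on the old one together with the barycentre, has codimension at least three. If $\mu\leqs1$ there are no defects, and any Lipschitz filling has rank at most $2<r$.
\end{proof}

Let $T(Y)$ be the mapping cone of $\hat Y_0\to\hat Y$. If $Y$ is simply connected then $\hat Y\to T(Y)$ is a weak equivalence. We identify a polyhedron with its Lipschitz singular complex. Then $Y\subset\hat Y$ and $Y^{r-1}\subset\hat Y_0$, so there is a natural map:
\begin{equation}\label{eq:base}
\bar Y\simeq Y\cup CY^{r-1}\to T(Y),
\end{equation}
compatible with subdivision of $Y$.

\begin{prop}\label{prop:defects}
If the restrictions of smooth maps $\vp,\psi\colon M\to N$ to $K=M^{2r}$ are homotopic in $\hat N$ then $e_r(\vp)=e_r(\psi)$.
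\end{prop}

\begin{proof}
By symmetry it suffices to show that $e_r(\vp)\leqs\E_r(\psi)$. We are given a map with defects $\Phi$ on:
$$
A=(M\times\partial I)\cup(K\times I),
$$
equal to $\vp$ on $M\times0$ and $\psi$ on $M\times1$. Let $\Sigma$ be its defect. Following \cite{Wh}, star the cells $\tau\times I$ with $\dim\tau>2r$ at their centres. These centres span a polyhedron $\Sigma_0$ of codimension $2r+2$ (empty if $m\leqs 2r$), and projection along join lines is a retraction $p\colon(M\times I)\setminus\Sigma_0\to A$ with $\abs{dp}\leqs C/\dist(\cdot,\Sigma_0)$. The set $\Sigma_1=\Sigma_0\cup p^{-1}(\Sigma)$ is compact, has codimension at least three, and misses $M\times0$. Let $B_0\subset B_1$ be the projections of $\Sigma_0\subset\Sigma_1$ to $M$.

For a smooth function $t\colon M\to I$ put:
$$
\vp_t(x)=\Phi\bigl(p(x,t(x))\bigr).
$$
If $t$ vanishes near $B_1$ then $\vp_t$ is Lipschitz, and is homotopic to $\vp$ through the maps $\vp_{st}$, $0\leqs s\leqs1$.

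First choose $t_0$ to be $0$ within distance $\delta$ of $B_0$ and $1$ beyond distance $2\delta$, with $\abs{dt_0}\leqs C/\delta$. The map $\vp_{t_0}$ is defined off the null set $B_1$. It agrees with $\psi$ outside a set of volume $C\delta^{2r+1}$, and $x\mapsto p(x,t_0(x))$ has Lipschitz constant $C/\delta$. By \eqref{eq:chain}:
$$
\E_r(\vp_{t_0})\leqs\E_r(\psi)+C\delta.
$$
Next, $B_1$ is compact and has $\sigma$-finite $(m-2)$-dimensional measure, hence zero $2$-capacity \cite[\S4.7]{EG}. So there are smooth $t_1\colon M\to I$, vanishing near $B_1$ and equal to $1$ outside a closed set $\Omega$, for which $\int_\Omega(1+\abs{dt_1}^2)$ is arbitrarily small. Over the support of $t_0$ the $r$-dilation of $\Phi\circ p$ is bounded, and the graph of a function has only one singular value greater than $1$. Therefore by \eqref{eq:chain}:
$$
\E_r(\vp_{t_0t_1})\leqs\E_r(\vp_{t_0})+C_\delta\int_\Omega(1+\abs{dt_1}^2).
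$$
Now choose $t_1$ after $\delta$, and let $\delta\to0$.
\end{proof}

Let $\square^e$ be the unit $e$-cube, $\square^e_n$ its subdivision into $n^e$ cubes of side $1/n$, and $\iota_i$ the homotheties of $\square^e$ onto these small cubes.

\begin{lem}\label{lem:sum}
Suppose $\mu>e$ and $\mu\geqs3$, and let $A_1,\dots,A_{n^e}$ be integer $k\times k$ matrices with entries bounded by $c$. Let $R=\sum_iA_i\otimes\iota_{i*}$, acting on $\pi_\mu(T(\square^e))^k$. If $n$ is sufficiently large, in terms of $e,\mu,k,c$ only, then $1-R$ is bijective.
\end{lem}

\begin{proof}
By Lemma \ref{lem:contr} we may work with maps with defects into the cube. To deal with base points, attach a segment to the cube, take its free end as base point, and extend each $\iota_i$ to a based map by stretching the segment. This does not alter the homotopy groups or the effect of $\iota_i$ on $r$-dilation, since paths and their homotopies have rank less than $r$.

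We realise $R$ on representatives. Each component of $R\alpha$ is a sum of at most $ckn^e$ terms $\pm\iota_i\circ\alpha_j$. Place these in fixed disjoint balls of radius comparable to $n^{-e/\mu}$. This multiplies $r$-dilation by at most $(Cn^{e/\mu-1})^r$, which is less than $2^{-r}$ for large $n$. The same operation applies to homotopies, with the same bound.

Call a sequence of representatives (or homotopies) $\beta_0,\beta_1,\dots$ \textsl{small} if $\Dil_r\beta_t\leqs C2^{-rt}$. Define its sum $\sum\beta_t$ by placing $\beta_t$ in the $t$-th of a row of disjoint balls, each obtained from the previous one by contracting by $\frac12$ towards an interior point $x_0$, and adding $x_0$ to the defect. The $r$-dilation is bounded, and $x_0$ has codimension $\mu\geqs3$, so this represents an element of $\pi_\mu$. The construction has the following properties.
\begin{itemize}[leftmargin=1.8em]
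\item[a)] A small sequence of homotopies sums to a homotopy, with $x_0\times I$ added to the defect.
\item[b)] $\sum_{t\geqs0}\beta_t\simeq\beta_0+\sum_{t\geqs0}\beta_{t+1}$.
\item[c)] Summation commutes with composition by $\iota_i$.
\item[d)] $\sum(\beta_t+\beta_t')\simeq\sum\beta_t+\sum\beta_t'$.
\end{itemize}
For (d), place $\beta_t$ and $\beta_t'$ on opposite sides of a hyperplane through the centres of the balls, and translate the two rows apart at unit speed. This has bounded $r$-dilation, and adds two segments to the defect.

By (a), $\Gamma\alpha=\sum R^t\alpha$ is well defined on homotopy classes. By (b) we have $\Gamma=1+\Gamma R$, and by (c) and (d) $\Gamma$ is additive and commutes with $R$. Hence $\Gamma$ inverts $1-R$.
\end{proof}

\section{A local model, and invariance of the infimum}\label{sec:local}

We now construct a space in which $r$-equivalent maps become homotopic, and show that up to dimension $2r+1$ it is assembled from pieces attached to individual cubes.

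\begin{defn}
A \textsl{datum} $(X,E)$ is an $(r-1)$-connected pointed complex $X$ together with a chain map $E\to\tC(QX)$ whose cofibre $D$ is $(2r-1)$-connected. Let $\abs D$ be the abelian topological group corresponding to $D$. We denote by $P(X,E)$ the homotopy fibre of:
$$
\Z[X]\xrightarrow{\;h\;}\Z[QX]\to\abs D.
$$
Since $h$ vanishes on $X$ there is a natural map $X\to P(X,E)$.
\end{defn}

Homotopy colimits of data are formed separately in $X$ and $E$, always in the pointed sense.

\begin{lem}\label{lem:excision}\leavevmode
\begin{itemize}[leftmargin=1.8em]
\item[\rm i)] For a diagram of data $A_\sigma$ over a finite poset, $\hocolim P(A_\sigma)\to P(\hocolim A_\sigma)$ is $(2r+1)$-connected.
\item[\rm ii)] For a map of data $A\to B$, the map of cofibres $P(B)/P(A)\to P(B/A)$ is $(2r+2)$-connected.
\end{itemize}
\end{lem}

\begin{proof}
Consider first a wedge of two data, and put $P_i=P(X_i,E_i)$. Since $Q(X_1\vee X_2)=QX_1\vee QX_2\vee(X_1\wedge X_2)$, the wedge is a datum, and the value of $P$ on it is the homotopy fibre of:
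$$
P_1\times P_2\to P_1\wedge P_2\to\Z[X_1]\wedge\Z[X_2]\to\Z[X_1\wedge X_2].
$$
The second arrow is $(3r-1)$-connected, because $P_i\to\Z[X_i]$ is a $(2r-1)$-connected map of $(r-1)$-connected spaces. The third is $(2r+2)$-connected. Indeed, this lies in the stable range; the map $\Sigma^\infty\Z[X_i]\to H\Z\wedge X_i$ is $2r$-connected; and the multiplication $H\Z\wedge H\Z\to H\Z$ is $2$-connected. By the Blakers--Massey theorem the map from $P_1\vee P_2$ to the fibre of the first arrow is $(3r-2)$-connected. Since $r\geqs3$, it follows that:
$$
P_1\vee P_2\to P(X_1\vee X_2,E_1\oplus E_2)
$$
is $(2r+1)$-connected. The same then holds for any finite wedge.

The functors $\Z[\cdot]$, $Q$ and $\abs{\,\cdot\,}$ commute with geometric realisation of simplicial objects. So does $P$, because $\abs D$ is connected. The homotopy colimit in (i) is the realisation of a simplicial object whose terms are finite wedges, which proves (i). For (ii) use the simplicial object $B\vee A\vee\cdots\vee A$. In simplicial degree zero the comparison map is an equivalence, so its realisation gains one degree of connectivity.
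\end{proof}

A \textsl{cubical complex} is a finite union of cubes of a Euclidean grid. By a \textsl{diagram} we mean a functor on the category of cubes $\square^e$ and face inclusions; it extends to cubical complexes by taking the colimit over their cubes. To \textsl{attach a cell to $\square^e$} is to attach a copy of it for every $e$-dimensional cube. Natural maps and homotopies out of a diagram built in this way may be constructed one cell at a time.

The space $QX$ is the homotopy pushout of $X\leftarrow X\wedge\RP^\infty_+\to(X\wedge X)_{h\Sigma_2}$. This gives a natural cofibre sequence:
\begin{equation}\label{eq:cofibre}
\tC\bigl((X\wedge X)_{h\Sigma_2}\bigr)\to\tC(QX)\to\tC(X)\otimes\tC(\Sigma\RP^\infty).
\end{equation}
For a cubical complex $Y$ take $X=\bar Y$, so that the first term is $(2r-1)$-connected. Use cellular chains in the last term, and let $E(Y)$ be its subcomplex of degrees at most $2r-1$. As a diagram, $E$ is built from cells in these degrees. Its inclusion therefore lifts to $\tC(Q\bar Y)$, uniquely up to natural homotopy. The cofibre of the lift is $(2r-1)$-connected, so we obtain a datum $(\bar Y,E(Y))$, the homotopy colimit of the data of the cubes of $Y$. We write $P(Y)=P(\bar Y,E(Y))$. By the uniqueness of lifts, subdivision of chains extends to a natural map of data, and so gives:
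\begin{equation}\label{eq:sub}
P(\square^e)\to P(\square^e_n).
\end{equation}
For $e\geqs r$, the cofibre of the data of $\partial\square^e\subset\square^e$ is $(S^e,E_e)$, where $E_e$ is the reduced chain complex of the $(2r-1)$-skeleton of $\Sigma^{e+1}\RP^\infty$.

\begin{lem}\label{lem:cells}
There is a diagram $L$, obtained from $Y\mapsto\bar Y$ by attaching finitely many cells of each dimension to each $\square^e$ with $e\geqs r$, with the following properties.
\begin{itemize}[leftmargin=2em]
\item[\rm i)] The map $\bar Y\to P(Y)$ extends to a natural $(2r+1)$-connected map $L(Y)\to P(Y)$.
\item[\rm ii)] A cell of dimension $j\leqs2r+1$ attached to $\square^e$ has $j\geqs e+2$.
\item[\rm iii)] If $L_e$ is the chain complex of the cells attached to $\square^e$, then for $j\leqs2r+1${\rm:}
$$
H_j(L_e)\cong H_j(P(S^e,E_e),S^e),\qquad H_j(L_e;\mathbb Q)\cong H_j(E_e;\mathbb Q).
$$
\end{itemize}
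\end{lem}

\begin{proof}
By induction on $e$, attach cells to $\overline{\square^e}\cup L(\partial\square^e)$ so as to make $L(\square^e)\to P(\square^e)$ a weak equivalence. None are needed for $e<r$, and all spaces are simply connected and of finite type. Then (i) is Lemma \ref{lem:excision}\,(i). Apply it to $\partial\square^e$, and use Lemma \ref{lem:excision}\,(ii): both maps in
$$
L(\square^e)/L(\partial\square^e)\to P(\square^e)/P(\partial\square^e)\to P(S^e,E_e)
$$
are $(2r+2)$-connected. This gives the first isomorphism of (iii).

There is a fibre sequence $P_0\to P(S^e,E_e)\to\abs{E_e}$, where $P_0$ is the fibre of $h\colon K(\Z,e)\to\Z[QS^e]$. Recall that $QS^e\simeq\Sigma^{e+1}\RP^{e-1}$, and note that on the symmetric product $SP^2S^e\subset\Z[S^e]$ the map $h$ is the collapse onto $SP^2S^e/S^e=QS^e$.

Rationally, therefore, $\Z[QS^e]$ is trivial for odd $e$, and $h$ is the cup square for even $e$. In either case $S^e\to P_0$ is a rational equivalence. The rational homology of $E_e$ lies in degree $2r-1$, and $2r-1+e>2r+1$, so the Serre spectral sequence gives the second isomorphism of (iii).

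Integrally, $QS^e$ is $(e+1)$-connected, $h$ is onto on $H_{e+2}$, and $H_{e+1}(K(\Z,e))=0$. The Serre exact sequence gives $H_{e+1}(P_0)=0$. Since $E_e$ is also $(e+1)$-connected, $H_j(P(S^e,E_e),S^e)=0$ for $j\leqs e+1$. Hence the cells may be chosen as in (ii).
\end{proof}

Let $L^*(Y)$ be the union of $\bar Y$ and the attached cells of dimension at most $2r+1$, and $L_e^*\subset L_e$ the corresponding subcomplex. A natural cellular map $S\colon L^*(\square^e)\to L^*(\square^e_n)$ that extends subdivision on $\overline{\square^e}$ determines a chain map $A_i\colon L_e^*\to L_e^*$ for each small $e$-cube, by recording the coefficients of the cells attached to that cube.

\begin{lem}\label{lem:sub}
There is a constant $c$ such that for every $n$ such a map $S$ exists with all entries of all $A_i$ bounded by $c$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cells}\,(i) the map \eqref{eq:sub} lifts, up to natural homotopy, to a cellular map $S$ on $L^*$. Subdivision followed by collapse onto a small cube induces a self-map of the datum $(S^e,E_e)$ which is the identity on $E_e$. By Lemma \ref{lem:cells}\,(iii), $A_i\colon L_e^*\to L_e$ thus agrees with the inclusion on rational homology. So in the finitely generated group of chain homotopy classes $L_e^*\to L_e$ it differs from the inclusion by a torsion element. There are finitely many such classes, independently of $n$, and by Lemma \ref{lem:cells}\,(ii) finitely many $e$ to consider. Fix a representative of each class. A chain homotopy of a cellular map into a simply connected complex is realised, cell by cell, by a homotopy to another cellular map. Working upwards in $e$, we may therefore deform $S$ within $L(\square^e_n)$ until each $A_i$ is one of these representatives.
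\end{proof}

\begin{prop}\label{prop:natural}
The map \eqref{eq:base} extends to a natural map $\rho\colon L^*(Y)\to T(Y)$.
\end{prop}

\begin{proof}
Fix $n$ large and $S$ as in Lemma \ref{lem:sub}. Order the cells of $L^*$ first by the dimension $e$ of their cube and then by their own dimension. Then $S$ preserves the resulting finite filtration. If $\rho$ is defined on a stage $L'$ of the filtration, so is the natural map:
$$
\mathcal R\rho\colon L'(\square^e)\xrightarrow{\;S\;}L'(\square^e_n)\to T(\square^e),
$$
where the second arrow is given by $\rho$ on each cube of $\square^e_n$. We construct $\rho$ inductively together with a natural homotopy $\rho\simeq\mathcal R\rho$. On $\bar Y$ the two maps are equal.

Suppose the next stage attaches $k$ cells of dimension $\mu+1$ to $\square^e$, along $\alpha_1,\dots,\alpha_k$. Then $\mu>e\geqs3$ by Lemma \ref{lem:cells}\,(ii). The obstruction to extending $\rho$ is:
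$$
o=([\rho\circ\alpha_j])\in\pi_\mu(T(\square^e))^k.
$$
By the relative Hurewicz theorem, $S\circ\alpha_j$ is homotopic in $L'(\square^e_n)$ to a sum of copies of $\alpha_1,\dots,\alpha_k$ in the small cubes, with coefficients the entries of the $A_i$. Since $\rho\simeq\mathcal R\rho$ on $L'$, we obtain $o=Ro$, with $R$ as in Lemma \ref{lem:sum}. Hence $o=0$, and $\rho$ extends.

The obstruction to extending the homotopy $\rho\simeq\mathcal R\rho$ is a class $o'\in\pi_{\mu+1}(T(\square^e))^k$. If $\rho$ is altered on the new cells by a class $\gamma$, then $\mathcal R\rho$ is altered by $R\gamma$, and $o'$ by $\pm(1-R)\gamma$. By Lemma \ref{lem:sum} again we can arrange that $o'=0$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(i)]
Embed $N$ in Euclidean space, and let $Y\supset N$ be a cubical complex inside a tubular neighbourhood. Then $\vp,\psi$ are $r$-equivalent as maps into $Y$, by a homotopy $F$ say. The complex $D$ of the datum of $Y$ is $(2r-1)$-connected, so the image of $\xi(F)$ in $D$ is zero on all cohomology with all coefficients, and is therefore null-homotopic. Thus $\vp|_K$ and $\psi|_K$ are homotopic in $P(Y)$. As $\dim K\leqs2r$, they are homotopic in $L^*(Y)$ by Lemma \ref{lem:cells}\,(i). Apply $\rho$ and the retraction $Y\to N$: they are homotopic in $T(N)$, and hence in $\hat N$ by Lemma \ref{lem:contr}. The result follows from Proposition \ref{prop:defects}.
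\end{proof}

\section{Linking, and the lower bound}\label{sec:lower}

In this section $Y$ is a triangulated regular neighbourhood, in Euclidean space, of a polyhedron homotopy equivalent to $\bar N$, based at a vertex. Thus $Y$ is $(r-1)$-connected. Put $W=Y^{r-1}$. Let $a^*$ denote the block dual to a simplex $a$; it has codimension $\dim a$, and is spanned by the barycentres of the simplices containing $a$.

We call $(a,a')$ a \textsl{far pair} if both simplices have dimension at least $r$ and no simplex contains them both. In that case $a^*$ and $a'^*$ are disjoint. Let $B\subset QY$ be the image of $W\times Y$ and of the products $\sigma\times\sigma$ over all simplices $\sigma$. Then $QY/B$ has one cell for each unordered far pair. It is $(2r-1)$-connected, and is a quotient of $Q(Y/W)$.

\begin{lem}\label{lem:far}
Suppose $f\colon K\to Y$ has a null-homotopy $F'$ in $\Z[Y/W]$ such that $\xi(F')$ is zero in $QY/B$. Then $f$ has a null-homotopy $F$ in $\Z[Y]$ with $\xi(F)^*=0$ in all degrees $j\geqs2r$.
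\end{lem}

\begin{proof}
Lift $F'$ to a homotopy in $\Z[Y]$ from $f$ to a map $K\to\Z[W]$. Follow this by a null-homotopy of the inclusion $W\to Y$, to obtain a null-homotopy $F$ of $f$ in $\Z[Y]$. In $QY/B$ the first part contributes $\xi(F')$ to $\xi(F)$. The contribution of the second part factors through $\Sigma QW$, which has dimension at most $2r-1$. Hence $\xi(F)$ is zero in $QY/B$, and so lifts to $\tC(B)$.

We now analyse $B$. Let $B_0\subset B$ be the image of the products $\sigma\times\sigma$. The diagonal $Y\to B_0$ is a homotopy equivalence, since it is so over each simplex. The space $B_1=B_0\cup QW$ is obtained from $B_0$ by attaching cells of dimension at most $2r-2$. Finally $B=B_1\cup_{U_0}U$, where $U=W\wedge Y$ and $U_0$ is the preimage of $B_1$. The part of $U_0$ over an open simplex $a$ of $W$ has fibre $W\cup\st a$, where $\st a$ is the closed star. Since $\st a$ is contractible, this fibre is homotopy equivalent to $W/(W\cap\st a)$, of dimension at most $r-1$. So the cohomology of $U_0$ vanishes above degree $2r-2$, for all coefficients.

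The map $U\to QY$ is null-homotopic because $W\to Y$ is. Therefore $B\to QY$ extends over:
$$
B^+=B\cup CU\simeq B_1\cup CU_0.
$$
By the preceding paragraph, $\tC(B^+)$ may be taken to be a free complex containing $\tC(Y)$, embedded diagonally, with quotient free and concentrated in degrees at most $2r-1$.

Split $C_{*-1}(K)=C'\oplus C''$ as a complex, where $C'$ consists of all chains of degree at least $2r$ and those of degree $2r-1$ that have a non-zero multiple which is a boundary. Then $C''$ lies in degrees at most $2r-1$, and the lift of $\xi(F)$ to $\tC(B^+)$ maps $C'$ into $\tC(Y)$. Thus:
$$
\xi(F)=\Delta_*\ell+\xi'',
$$
where $\xi''$ factors through $C''$, and $\ell\colon C_{*-1}(K)\to\tC(Y)$. Regard $\ell$ as a map $\Sigma K_+\to\Z[Y]$. Its pointwise square is null-homotopic, since the reduced diagonal of a suspension is. So $2\xi(\ell)=-\Delta_*\ell$ by \eqref{eq:h}. Appending $\ell$ twice to $F$ therefore leaves the invariant $\xi''$, which is zero on cohomology in degrees $j\geqs2r$.
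\end{proof}

Let $K_2\subset K\times K$ be the union of the products $\tau\times\tau$ over all simplices $\tau$ of $K$. Fix a $\Sigma_2$-invariant triangulation of $K_2$ that subdivides the product cells and has the diagonal as a subcomplex. Fix also a smooth map $q$ from $N$ to the interior of $Y$ representing $N\to\bar N$.

\begin{lem}\label{lem:random}
If $\E_r(\vp)$ is sufficiently small then $q\circ\vp|_K$ is homotopic to a map $f\colon K\to Y$ such that:
\begin{itemize}[leftmargin=1.8em]
\item[\rm a)] $f(\tau)$ misses $a^*$, for all simplices $\tau\subset K$ and $a\subset Y$ with $\dim a\geqs\max(r,\dim\tau)${\rm;}
\item[\rm b)] $(f\times f)(s)$ misses $a^*\times a'^*$, for all simplices $s\subset K_2$ and far pairs with $\dim a+\dim a'\geqs\dim s$.
\end{itemize}
\end{lem}

\begin{proof}
Embed $M$ in Euclidean space, and let $u$ be the composite of $q\circ\vp$ with the projection of a tubular neighbourhood onto $M$. Put $w=\abs{\Lambda^rdu}$, so that $\int w^2\leqs C\E_r(\vp)$. Taking the triangulation of $M$ fine, let $g$ be the simplexwise affine map from $K$ into the neighbourhood obtained by moving each vertex independently and uniformly in a small ball. Likewise let $\gamma$ be the piecewise linear homeomorphism, close to the identity, obtained by moving each barycentre of $Y$ independently and uniformly in a small ball. Put $f=\gamma^{-1}\circ u\circ g$. There are finitely many conditions, so it suffices to show that each fails with probability tending to zero with $\E_r(\vp)$. If the inequality of dimensions is strict this probability is zero, so we assume equality.

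The law of each simplex of $\gamma(a^*)$ is dominated by that of a random simplex plus an independent translation of bounded density. For a far pair the blocks $\gamma(a^*)$ and $\gamma(a'^*)$ are independent, having no vertex in common. Put $b=\dim a$ and $b'=\dim a'$. Averaging over the translations with the area formula, and using \eqref{eq:power}, the probabilities that (a) and (b) fail for a given $g$ are at most:
\begin{equation}\label{eq:crofton}
C\int_\tau w(gx)^{b/r}\,dx,\qquad C\int_s w(gx_1)^{b/r}\,w(gx_2)^{b'/r},
\end{equation}
respectively. The expectation of $\int_\tau w(gx)^2dx$ is at most $C\E_r(\vp)$. Since $b=\dim\tau\leqs2r$ in case (a), that case follows from the inequalities of H\"older and Markov.

For (b), let $s\subset\tau\times\tau$ and $\mu=\dim\tau\leqs2r$. By (a) we may assume that $b,b'<\mu$. We may also assume that $s$ does not lie in the diagonal, because $a^*$ and $a'^*$ are disjoint. Then $s$ meets the diagonal, if at all, in a face of codimension at least $\kappa=\max(1,b+b'-\mu)$. Note that $\kappa<\mu$, and that the part of $s$ where $\abs{x_1-x_2}\leqs t$ has measure at most $Ct^\kappa$.

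The law of $g|_\tau$ is dominated by a multiple of the law of $g_1\circ\alpha$, where $g_1$ is a perturbation of the same kind with a larger radius, and $\alpha$ is an independent affine self-map of $\R^\mu\supset\tau$, uniformly distributed near the identity. The pair $(y_1,y_2)=(\alpha x_1,\alpha x_2)$ has density at most $C\abs{x_1-x_2}^{-\mu}$, supported where $\abs{y_1-y_2}\leqs2\abs{x_1-x_2}$. For fixed $g_1$, the average over $\alpha$ of the second integral in \eqref{eq:crofton} is therefore at most:
$$
C\iint_{\tau^+\times\tau^+}\frac{w(g_1y_1)^{b/r}\,w(g_1y_2)^{b'/r}}{\abs{y_1-y_2}^{\mu-\kappa}}\,dy_1\,dy_2,
$$
where $\tau^+$ is a small neighbourhood of $\tau$ in $\R^\mu$. The exponents $2r/b$ and $2r/b'$ exceed $1$, and:
$$
\frac b{2r}+\frac{b'}{2r}\leqs\frac{b+b'}\mu\leqs1+\frac\kappa\mu.
$$
So by the Hardy--Littlewood--Sobolev inequality \cite[Thm.\ 4.3]{LL} on the bounded set $\tau^+$, the double integral is at most $CJ^{(b+b')/2r}$, where $J=\int_{\tau^+}w(g_1y)^2dy$. A probability is at most $1$, and $b+b'\geqs2r$, so given $g_1$ the probability of failure is at most $CJ$. The expectation of $J$ is at most $C\E_r(\vp)$.
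\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(ii)]
We check that the map $f$ of Lemma \ref{lem:random} satisfies the hypothesis of Lemma \ref{lem:far}. Let $\Theta$ be the cellular chain complex on the ordered far pairs; it computes the chains of $Y\times Y$ relative to the complement of the corresponding blocks $a^*\times a'^*$. It is a bounded complex of free $\Z[\Sigma_2]$-modules, so:
$$
\Theta^{h\Sigma_2}\simeq\Theta^{\Sigma_2}\cong\tC(QY/B).
$$
Under this identification the map $\Z[Y/W]\to\Z[QY/B]$ induced by $h$ is $z\mapsto z\otimes z$.

Filter the chains of $K$ and $K_2$ by skeleta. Filter those of $Y$ and $Y\times Y$ by the complements of the dual blocks, or products of dual blocks, of codimension greater than $j$; these retract onto the $j$-skeleta. In each filtration the $j$-th graded piece has free homology concentrated in degree $j$. The space of filtered maps between two such complexes is therefore homotopy discrete, with one component for each cellular chain map, and the same holds equivariantly. In particular, a filtered map that is zero on cellular chains has a unique filtered null-homotopy, up to contractible choice.

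By (a), $f$ induces the zero map $C(K)\to\tC(Y/W)$. Let $F'$ be the resulting null-homotopy. The class $\xi(F')$ in $QY/B$ is the difference of two null-homotopies of the map $K\to\Theta^{h\Sigma_2}$, $x\mapsto f(x)\otimes f(x)$. One is $F'\otimes F'$; the other expresses the fact that the diagonal of $Y$ misses all the blocks $a^*\times a'^*$. Now by (b), $f\times f$ induces the zero map from the simplicial chains of $K_2$ to $\Theta$, and so has a filtered equivariant null-homotopy $H$. By uniqueness, $H$ agrees with $F'\otimes F'$ for the coarser filtration of $K_2$ by product cells, and agrees with the second null-homotopy on the diagonal. Hence $\xi(F')$ is zero in $QY/B$. Since $Y\simeq\bar N$, Lemma \ref{lem:far} shows that $\vp$ is $r$-trivial.
\end{proof}

\section{Higher-power energy on homotopy groups of spheres}\label{sec:spheres}

For maps $S^m\to S^n$ the functional $\E_r$ vanishes identically if $n<r$. If $m=n\geqs r$ then, by Theorem \ref{thm:main}, the infimum is positive precisely when the degree is non-zero and $m\leqs2r$. The remaining cases are as follows.

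\begin{thm}\label{thm:spheres}
Suppose $m>n\geqs r\geqs3$, and let $\vp\colon S^m\to S^n$. Then $e_r(\vp)>0$ if and only if $m=2r-1$ or $m=2r$, and one of the following holds:
\begin{itemize}[leftmargin=1.8em]
\item[\rm a)] $m=2n-1$, and the Hopf invariant of $\vp$ is non-zero;
\item[\rm b)] $m<2n-1$, and $Sq^{m-n+1}$ is non-zero in the mapping cone of $\vp$.
\end{itemize}
Furthermore $e_r(\vp)$ depends only on the value of this invariant.
\end{thm}

\begin{proof}
Give both spheres their minimal cell structures, so that $\bar N=S^n$. If $m>2r$ then $K$ is a point, and if $m\leqs2r-2$ then Corollary \ref{cor:homol} applies. In either case $e_r(\vp)=0$.

Otherwise $\vp$ has a null-homotopy $F$ in $\Z[S^n]=K(\Z,n)$, unique up to homotopy. It extends the fundamental class $\iota$ over the mapping cone. The $r$-equivalence class of $\vp$ determines, and is determined by:
$$
\xi(F)\in H_{m+1}(QS^n)=\tilde H_d(\RP^{n-1}),\qquad d=m-n.
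$$
The value of a class $z\in H^{m+1}(QS^n;G)$ on $\xi(F)$ is that of $h^*z$ on the top cell of the mapping cone.

If $d=n-1$ is odd the group is $\Z$, and for a generator $z$ we have $h^*z=\pm\iota^2$ modulo torsion, as one sees on $SP^2S^n$. So $\xi(F)$ is the Hopf invariant, up to sign.

If $d<n-1$ is odd the group is $\Z/2$. Now $H^{m+1}(K(\Z,n);\Z/2)$ has a basis of admissible monomials $Sq^I\iota$, and by Nakaoka's calculation \cite{Na} those of length at least two restrict to zero on $SP^2S^n$. For the generator $z$, the class $h^*z$ restricts non-trivially. It is therefore $Sq^{d+1}\iota$ plus longer monomials, and the latter vanish on the mapping cone.

In all other cases the group is zero, and neither (a) nor (b) holds. The result now follows from Theorem \ref{thm:main}.
\end{proof}

\begin{eg}
By Adams' theorem \cite{Ad}, case (b) occurs precisely when $m-n=1,3,7$ and $\vp$ is stably an odd multiple of a Hopf map. In particular, for $m\geqs5$ the essential class of maps $S^m\to S^{m-1}$ has positive infimum for exactly one $r\geqs 3$, namely $r=\lceil m/2\rceil$. For even $m$ this is the conformally invariant energy considered in \cite{RW}. By contrast, the infimum of $\E_3$ is zero on every class of $\pi_5(S^3)$, $\pi_6(S^3)$ and $\pi_6(S^4)$, although by White's theorem $\int\abs{d\vp}^6$ is bounded away from zero on each of their non-trivial classes.
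\end{eg}

\end{document}
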